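\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\HN}{\mathbb{H}^N}
\newcommand{\A}{\mathcal{A}_{2k}}
\newcommand{\LH}{\mathcal{L}_{2k}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\dS}{\,\mathrm{d}v_S}
\newcommand{\dH}{\,\mathrm{d}v_H}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the bubble decomposition\\ for the fractional CR Yamabe functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We give a short proof of the theorem of Guidi, Maalaoui and Martino describing the Palais-Smale sequences of the fractional CR Yamabe functional on the sphere, for all orders $0<2k<Q$ and with no sign assumption. Bubbles are detected by a refined Sobolev inequality, which we derive in a few lines from the symmetry of the Green function. The proof needs no commutator estimates, regularity theory, maximal functions, Besov spaces or general profile decomposition.}

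\section{Introduction and statement of the results}

Let $S=S^{2N+1}$, $N\geq1$, be the standard CR sphere. Put $Q=2N+2$, fix a real number $k$ with $0<2k<Q$, and write $p=\frac{2Q}{Q-2k}$ for the critical exponent. We study the functional
\[
E(u)=\frac12\int_S u\A u\dS-\frac1p\int_S|u|^p\dS,\qquad u\in H^k(S),
\]
where $\A$ is the intertwining operator of order $2k$. Its Euler-Lagrange equation is
\begin{equation}\label{eq:S}
\A u=|u|^{p-2}u,\qquad u\in H^k(S).
\end{equation}
On the Heisenberg group there is a corresponding functional $E_{\mathbb H}$, with equation
\begin{equation}\label{eq:H}
\LH U=|U|^{p-2}U,\qquad U\in D^k(\HN).
\end{equation}
The definitions are collected in Section 2.

The non-compact group of CR automorphisms leaves $E$ invariant, and the Palais-Smale condition fails. Guidi, Maalaoui and Martino \cite[Theorem 1.1]{GMM} showed that it fails only through the formation of finitely many bubbles, as in Struwe's theorem \cite{St}. Our purpose is to give a simpler proof of their result.

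\begin{theorem}\label{thm:main}
Let $u_n$ be a Palais-Smale sequence for $E$. After passing to a subsequence, one can find a solution $u_\infty$ of \eqref{eq:S}, an integer $m\geq0$ and, for $l=1,\dots,m$, a non-zero solution $U^l_\infty$ of \eqref{eq:H}, a Cayley transform $\Cay^l$ and maps
\[
\rho^l_n=\Cay^l\circ\delta_{R^l_n}\circ\tau_{\xi^l_n},\qquad \sigma^l_n=(\rho^l_n)^{-1},
\]
with $R^l_n\to0$ and $\zeta^l_n:=\rho^l_n(0)\to\zeta^l\in S$, for which the following holds. If $\beta^l\in C^\infty(S)$ is any function equal to $1$ near $\zeta^l$ and
\[
v^l_n=(\Lambda_{\sigma^l_n})^{\frac{Q-2k}{2Q}}\,\beta^l\;U^l_\infty\circ\sigma^l_n,
\]
then
\begin{itemize}
\item[i)] $u_n=u_\infty+\sum_{l=1}^m v^l_n+o(1)$ in $H^k(S)$;
\item[ii)] $E(u_n)=E(u_\infty)+\sum_{l=1}^mE_{\mathbb H}(U^l_\infty)+o(1)$.
\end{itemize}
\end{theorem}

\noindent
The maps $\delta$ and $\tau$ are the dilations and left translations of $\HN$, and $\Lambda$ is the Jacobian. The cut-offs of \cite{GMM}, equal to $1$ on $B_{1/4}(\zeta^l)$ and supported in $B_1(\zeta^l)$, are a special case. One may centre $\Cay^l$ at $\zeta^l$, as is done in the proof in \cite{GMM}, or use one suitable Cayley transform for all $l$ (Remark \ref{rem:one}).

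The original proof localizes the non-local equation and controls the errors by pointwise commutator estimates. Shorter routes are known for related problems. Palatucci and Pisante \cite{PP2} deduce the Euclidean fractional theorem from G\'erard's profile decomposition \cite{Ge}. Palatucci, Piccinini and Temperini \cite{PPT} treat $k=1$ on domains of $\HN$ in the same way, using \cite{Be}; a profile decomposition for all orders on stratified groups is in \cite{Wo}. Alternatively, bubbles can be extracted one at a time by a Sobolev inequality refined with a Morrey norm. This inequality was proved on $\mathbb R^n$ in \cite{PP1}. Basak, Chakraborty, Rana and Roychowdhury \cite{BCRR} prove it on $\HN$ for $k=1$ and apply it to Palais-Smale sequences. These two papers are the closest to ours; see also \cite[Section 4]{FL}, where a Besov refinement for all $k$ yields the existence of optimizers.

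In these approaches the detection of a bubble rests on a substantial result of harmonic analysis. The Morrey refinement is obtained from weighted estimates for Riesz potentials \cite{PP1}, or from a Besov refinement together with heat kernel bounds \cite{PP1,BCRR}. Inequalities of this kind also follow from the Hardy-Littlewood maximal theorem by the method of Hedberg and Adams \cite{He,Ad,CMM}.

Our main simplification is a direct proof of the refined inequality, Lemma \ref{lem:refined}. The Green function is symmetric, so in its quadratic form it suffices to integrate over the pairs with $|u(\eta)|\leq|u(\zeta)|$. On that set Hedberg's splitting of the kernel works with the function itself in place of its maximal function. We have not seen this argument elsewhere, although it is elementary enough to have been noticed before. The rest of Section 3 is Struwe's iteration, with the group acting by unitary operators as in \cite{TF}. We run it on the compact sphere and subtract exact solutions, so that there are no localization errors. The cut-offs are inserted at the end, by density.

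The refined inequality also gives the multiplicity result \cite[Theorem 1.2]{GMM}, as we show in Section 4.

\begin{theorem}\label{thm:mult}
Equations \eqref{eq:S} and \eqref{eq:H} have sequences of solutions whose energies tend to $+\infty$. In particular, they have infinitely many solutions other than the standard bubbles.
\end{theorem}

\section{Definitions and notation}

The Heisenberg group $\HN$ is $\mathbb C^N\times\mathbb R$ with the product $(z,t)(z',t')=(z+z',t+t'+2\,\mathrm{Im}\,z\cdot\overline{z'})$, where $z\cdot\overline{z'}=\sum_jz_j\overline{z'_j}$. For $w=(z,t)$ we set $\tau_\xi w=\xi w$, $\delta_Rw=(Rz,R^2t)$ and $|w|=(|z|^4+t^2)^{1/4}$. The volume forms of the standard contact forms on $S$ and $\HN$ are $\mathrm dv_S$ and $\mathrm dv_H$. They equal $2^{2N+1}N!$ and $2^{2N}N!$ times the respective Euclidean measures. On $S\subset\mathbb C^{N+1}$ we use the distance $d(\zeta,\eta)=(2|1-\zeta\cdot\overline\eta|)^{1/2}$. Its balls satisfy \cite[Proposition 5.1.4]{Ru}
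\begin{equation}\label{eq:vol}
v_S(B_r(\zeta))\leq Cr^Q\qquad\text{for all }r>0.
\end{equation}

For a diffeomorphism $\phi$ between open subsets of $S$ or $\HN$, let $\Lambda_\phi>0$ be its Jacobian with respect to these volume forms, and put
\[
\phi^\sharp u=\Lambda_\phi^{1/p}\;u\circ\phi .
\]
This operation preserves $L^p$ norms, and $(\phi_1\circ\phi_2)^\sharp=\phi_2^\sharp\phi_1^\sharp$. For a map from $S$ to $\HN$, $\Lambda_\phi$ is half the Euclidean Jacobian, in agreement with \cite{GMM}.

A \emph{Cayley transform} is a map
\[
\Cay(z,t)=g\left(\frac{2z}{1+|z|^2-it},\frac{1-|z|^2+it}{1+|z|^2-it}\right),\qquad g\in\mathbb U(N+1).
\]
It is a diffeomorphism from $\HN$ onto $S$ minus the \emph{pole} $-\Cay(0)$. A direct computation gives
\begin{equation}\label{eq:cayley}
\Lambda_\Cay(z,t)=\frac{2^Q}{((1+|z|^2)^2+t^2)^{Q/2}},\qquad
d(\Cay w,\Cay w')=|w^{-1}w'|\,\big(\Lambda_\Cay(w)\Lambda_\Cay(w')\big)^{\frac1{2Q}}.
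\end{equation}
(The sign of $t$ in $\Cay$ is opposite to the one printed in \cite{BFM,GMM}. It is chosen so that \eqref{eq:cayley} holds with the product above.) Each map $\Cay\circ\tau_w\circ\delta_R\circ\Cay^{-1}$ extends to a CR automorphism of $S$.

Let $\mathcal H_{i,j}$ be the space of spherical harmonics of bidegree $(i,j)$. The operator $\A$ acts on it as multiplication by $\lambda_i\lambda_j$, where
\[
\lambda_j=\frac{\Gamma\big(j+\frac{Q+2k}4\big)}{\Gamma\big(j+\frac{Q-2k}4\big)}\asymp(1+j)^k .
\]
The Hilbert space $H^k=H^k(S)$ is the completion of the real smooth functions in the norm $\|u\|^2=\int_Su\A u\dS$, and $H^{-k}$ is its dual. We write $\|\cdot\|_q$ for the norm of $L^q(S)$. The Sobolev inequality $\|u\|_p\leq C\|u\|$ (see \cite{FL}; it is also reproved in Lemma \ref{lem:refined}) gives $L^{p'}\hookrightarrow H^{-k}$ for $p'=p/(p-1)$. The eigenvalues of $\A$ tend to infinity, so $H^k$ embeds compactly in $L^2$. By H\"older's inequality it follows that
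\begin{equation}\label{eq:compact}
H^k\hookrightarrow L^{p-1}(S)\quad\text{is compact.}
\end{equation}

On $\HN$, let $\LH$ be the conformally invariant fractional sub-Laplacian of order $2k$, normalized as in \cite{BFM,GMM}. The space $D^k(\HN)$ consists of the $U\in L^p(\HN)$ with $\int U\LH U\dH<\infty$, and $E_{\mathbb H}(U)=\frac12\int U\LH U\dH-\frac1p\int|U|^p\dH$. We use three classical formulas for these operators, see \cite[Section 1]{BFM}.
\begin{itemize}
\item[(A)] \emph{Green function.} The operator $\A^{-1}$ on $L^2(S)$ has kernel $c_{N,k}\,d(\zeta,\eta)^{2k-Q}$.
\item[(B)] \emph{Invariance.} For every CR automorphism $\phi$ of $S$, $\A(\phi^\sharp u)=\Lambda_\phi^{1/p'}(\A u)\circ\phi$. Hence $\phi^\sharp$ is a unitary operator on $H^k$ which preserves $E$.
\item[(C)] \emph{Cayley transform.} $\LH(\Cay^\sharp u)=\Lambda_\Cay^{1/p'}(\A u)\circ\Cay$. Hence, if $u$ solves \eqref{eq:S}, then $\Cay^\sharp u$ solves \eqref{eq:H} and $E_{\mathbb H}(\Cay^\sharp u)=E(u)$.
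\end{itemize}
We also need two standard properties of $H^k$. For completeness they are proved in the Appendix.

\begin{lemma}\label{lem:basic}
{\rm(a)} Multiplication by a smooth function is bounded on $H^k$.

\noindent{\rm(b)} For each $P\in S$, the smooth functions vanishing near $P$ are dense in $H^k$.
\end{lemma}

\section{Classification of the Palais-Smale sequences}

We call $u_n$ a (PS) sequence if $E(u_n)$ is bounded and $dE(u_n)\to0$ in $H^{-k}$. With $f(s)=|s|^{p-2}s$ we have $dE(u)=\A u-f(u)$, and therefore
\begin{equation}\label{eq:energy}
E(u)-\frac1p\langle dE(u),u\rangle=\frac kQ\|u\|^2 .
\end{equation}
Thus the (PS) sequences are exactly the bounded sequences with $dE(u_n)\to0$.

Put $a=\frac{Q-2k}2$, so that $Q=ap$ and $2k=a(p-2)$. We define a Morrey norm $[u]$ by
\[
[u]^{p-1}=\sup_{\zeta\in S,\ r>0}\ r^{-a}\int_{B_r(\zeta)}|u|^{p-1}\dS .
\]
H\"older's inequality and \eqref{eq:vol} give
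\begin{equation}\label{eq:holder}
r^{-a}\int_{B_r(\zeta)}|u|^{p-1}\dS\leq C\|u\|_{L^p(B_r(\zeta))}^{p-1},
\end{equation}
and in particular $[u]\leq C\|u\|_p$. The key step is the following estimate.

\begin{lemma}\label{lem:refined}
There is $C=C(N,k)$ such that $\|u\|_p^p\leq C\|u\|^2\,[u]^{p-2}$ for all $u\in H^k$.
\end{lemma}

\begin{proof}
Let first $u\not\equiv0$ be smooth, and set
\[
V(\zeta)=\int_{\{\eta:\ |u(\eta)|\leq|u(\zeta)|\}}\frac{|u(\eta)|^{p-1}}{d(\zeta,\eta)^{2a}}\dS(\eta).
\]
The integral of $|u|^{p-1}$ over $B_r(\zeta)\cap\{|u|\leq|u(\zeta)|\}$ is at most $C|u(\zeta)|^{p-1}r^Q$, and also at most $[u]^{p-1}r^a$. We write $d^{-2a}=2a\int_d^\infty r^{-2a-1}\,\mathrm dr$ and use the first bound for $r<s$ and the second for $r>s$. This gives, for every $s>0$,
\[
V(\zeta)\leq C\big(|u(\zeta)|^{p-1}s^{a(p-2)}+[u]^{p-1}s^{-a}\big).
\]
If $u(\zeta)=0$ then $V(\zeta)=0$. Otherwise we choose $s^a=[u]/|u(\zeta)|$. In both cases
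\[
V(\zeta)\leq C[u]^{p-2}|u(\zeta)|.
\]
By (A) and the symmetry of the integrand in $\zeta$ and $\eta$,
\begin{align*}
\int_Sf(u)\,\A^{-1}f(u)\dS
&\leq c_{N,k}\iint_{S\times S}\frac{|u(\zeta)|^{p-1}|u(\eta)|^{p-1}}{d(\zeta,\eta)^{2a}}\dS(\eta)\dS(\zeta)\\
&\leq 2c_{N,k}\int_S|u|^{p-1}V\dS\ \leq\ C[u]^{p-2}\|u\|_p^p .
\end{align*}
The left-hand side is $\|\A^{-1}f(u)\|^2$, and the scalar product of $u$ and $\A^{-1}f(u)$ in $H^k$ is $\|u\|_p^p$. The Cauchy-Schwarz inequality therefore gives
\[
\|u\|_p^{2p}\leq C\|u\|^2\,[u]^{p-2}\|u\|_p^p,
\]
which is the claim for smooth $u$. Since $[u]\leq C\|u\|_p$, it implies $\|u\|_p\leq C\|u\|$, and it extends to $H^k$ by density.
\end{proof}

\noindent
Next we subtract a weak limit, by the usual argument of Brezis-Lieb type \cite{BL}.

\begin{lemma}\label{lem:split}
Let $u_n$ be a (PS) sequence with $u_n\wto u$ in $H^k$. Then $u$ solves \eqref{eq:S}, $u_n-u$ is a (PS) sequence, and $\|u_n-u\|^2=\|u_n\|^2-\|u\|^2+o(1)$.
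\end{lemma}

\begin{proof}
The last assertion holds in any Hilbert space. By \eqref{eq:compact}, $f(u_n)\to f(u)$ and $f(u_n-u)\to0$ in $L^1$. Testing $dE(u_n)$ on smooth functions, we get $dE(u)=0$. Hence
\[
dE(u_n-u)=dE(u_n)+\Psi_n,\qquad\Psi_n=f(u_n)-f(u_n-u)-f(u),
\]
and $\Psi_n\to0$ in $L^1$. Since $p>2$, the mean value theorem gives $|\Psi_n|\leq C(|u_n|+|u|)^{p-2}|u|$. By H\"older's inequality, $\|\Psi_n\|_{L^{p'}(M)}\leq C\|u\|_{L^p(M)}$ for every measurable $M\subset S$, with $C$ independent of $n$ and $M$. So the functions $|\Psi_n|^{p'}$ are uniformly integrable. By Vitali's theorem $\Psi_n\to0$ in $L^{p'}$, and hence in $H^{-k}$.
\end{proof}

\noindent
Given a Cayley transform $\Cay$, a convergent sequence $w_n\to w_\infty$ in $\HN$ and positive numbers $R_n\to0$, we set
\begin{equation}\label{eq:maps}
\rho_n=\Cay\circ\tau_{w_n}\circ\delta_{R_n},\qquad\phi_n=\rho_n\circ\Cay^{-1}.
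\end{equation}
For $\psi\in H^k$ we call the sequence $b_n=(\phi_n^{-1})^\sharp\psi$ a \emph{bubble with profile $\psi$ at the point $\zeta=\Cay(w_\infty)$}. By (B), $\|b_n\|=\|\psi\|$.

\begin{lemma}\label{lem:cutoff}
Let $b_n$ be a bubble at $\zeta$, and let $\beta\in C^\infty(S)$ be equal to $1$ near $\zeta$. Then $\|b_n-\beta b_n\|\to0$ and $b_n\wto0$ in $H^k$.
\end{lemma}

\begin{proof}
Suppose first that $\psi$ vanishes near the pole of $\Cay$. Then $K=\Cay^{-1}(\supp\psi)$ is compact, and the sets $\supp b_n=\rho_n(K)$ shrink to $\zeta$. Thus $(1-\beta)b_n=0$ for large $n$, and $\|b_n\|_1\leq\|\psi\|_p\,v_S(\rho_n(K))^{1/p'}\to0$.

Such $\psi$ are dense by Lemma \ref{lem:basic}(b). The linear maps $\psi\mapsto(1-\beta)b_n\in H^k$ and $\psi\mapsto b_n\in L^1$ are bounded uniformly in $n$, by Lemma \ref{lem:basic}(a) and (B). So both tend to zero for every $\psi\in H^k$. Finally, a bounded sequence in $H^k$ which tends to zero in $L^1$ tends weakly to zero.
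\end{proof}

\begin{lemma}\label{lem:extract}
Let $u_n$ be a (PS) sequence which tends to $0$ weakly but not strongly in $H^k$. Along a subsequence there is a bubble $b_n$, whose profile $\psi$ is a non-zero solution of \eqref{eq:S}, such that $u_n-b_n$ is a (PS) sequence,
\[
u_n-b_n\wto0\qquad\text{and}\qquad\|u_n-b_n\|^2=\|u_n\|^2-\|\psi\|^2+o(1).
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely. Since $\|u_n\|^2-\|u_n\|_p^p=\langle dE(u_n),u_n\rangle\to0$, we may assume that $\|u_n\|_p$ is bounded away from zero. By Lemma \ref{lem:refined} there are $\epsilon>0$, $\zeta_n\in S$ and $R_n>0$ with
\begin{equation}\label{eq:conc}
R_n^{-a}\int_{B_{R_n}(\zeta_n)}|u_n|^{p-1}\dS\geq\epsilon .
\end{equation}
By \eqref{eq:compact}, $u_n\to0$ in $L^{p-1}$, which forces $R_n\to0$. We may assume $\zeta_n\to\zeta$. Let $\Cay$ be any Cayley transform whose pole is not $\zeta$, for instance one with $\Cay(0)=\zeta$. Put $w_n=\Cay^{-1}(\zeta_n)$ and define $\rho_n$, $\phi_n$ by \eqref{eq:maps}.

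For large $n$ the balls $B_{R_n}(\zeta_n)$ lie in a fixed compact set avoiding the pole. So by \eqref{eq:cayley} there is $L$ such that $|w_n^{-1}w|\leq LR_n$ whenever $\Cay w\in B_{R_n}(\zeta_n)$. In other words, $B_{R_n}(\zeta_n)\subset\phi_n(K)$ with $K=\Cay(\{|w|\leq L\})$. For $|w|\leq L$ the chain rule gives
\[
\Lambda_{\phi_n}(\Cay w)=R_n^Q\,\frac{\Lambda_\Cay(w_n\,\delta_{R_n}w)}{\Lambda_\Cay(w)}\leq CR_n^{ap}.
\]
Changing variables in \eqref{eq:conc}, we obtain
\[
\epsilon\leq R_n^{-a}\int_K\Lambda_{\phi_n}^{1/p}\,|\phi_n^\sharp u_n|^{p-1}\dS\leq C\int_S|\phi_n^\sharp u_n|^{p-1}\dS .
\]
By (B), $\phi_n^\sharp u_n$ is a (PS) sequence, and we may assume $\phi_n^\sharp u_n\wto\psi$. The last inequality and \eqref{eq:compact} show that $\psi\neq0$. By Lemma \ref{lem:split}, $\psi$ solves \eqref{eq:S}, and $\phi_n^\sharp u_n-\psi$ is a (PS) sequence with squared norm $\|u_n\|^2-\|\psi\|^2+o(1)$. By (B) the same is true of its image $u_n-b_n$ under $(\phi_n^{-1})^\sharp$. Lemma \ref{lem:cutoff} gives $u_n-b_n\wto0$.
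\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Along a subsequence $u_n\wto u_\infty$. By Lemma \ref{lem:split}, $u_\infty$ solves \eqref{eq:S} and $r^0_n=u_n-u_\infty$ is a (PS) sequence tending weakly to zero. As long as $r^{l-1}_n$ does not tend strongly to zero, we apply Lemma \ref{lem:extract} to it and set $r^l_n=r^{l-1}_n-b^l_n$. After $m$ steps,
\begin{equation}\label{eq:sum}
u_n=u_\infty+\sum_{l=1}^mb^l_n+r^m_n,\qquad
\|u_n\|^2=\|u_\infty\|^2+\sum_{l=1}^m\|\psi^l\|^2+\|r^m_n\|^2+o(1).
\end{equation}
A non-zero solution $\psi$ of \eqref{eq:S} satisfies $\|\psi\|^2=\|\psi\|_p^p\leq C\|\psi\|^p$, so $\|\psi\|\geq c(N,k)>0$. As $u_n$ is bounded, the process stops: for some $m\geq0$ we have $\|r^m_n\|\to0$.

Let $\Cay^l$, $w^l_n$, $R^l_n$, $\rho^l_n$, $\phi^l_n$, $\zeta^l$ be the data of the bubble $b^l_n$. With $\xi^l_n=\delta_{1/R^l_n}w^l_n$ we have $\rho^l_n=\Cay^l\circ\delta_{R^l_n}\circ\tau_{\xi^l_n}$, and $\rho^l_n(0)=\Cay^l(w^l_n)\to\zeta^l$. By (C), $U^l_\infty=(\Cay^l)^\sharp\psi^l$ is a non-zero solution of \eqref{eq:H}. Since $(\phi^l_n)^{-1}=\Cay^l\circ\sigma^l_n$, we have $b^l_n=(\sigma^l_n)^\sharp U^l_\infty$, and hence $v^l_n=\beta^lb^l_n$. Now i) follows from \eqref{eq:sum} and Lemma \ref{lem:cutoff}. Finally, \eqref{eq:energy} and \eqref{eq:sum} give
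\[
E(u_n)=\frac kQ\Big(\|u_\infty\|^2+\sum_{l=1}^m\|\psi^l\|^2\Big)+o(1)=E(u_\infty)+\sum_{l=1}^mE(\psi^l)+o(1),
\]
and $E(\psi^l)=E_{\mathbb H}(U^l_\infty)$ by (C). This is ii).
\end{proof}

\begin{remark}\label{rem:one}
One Cayley transform can serve for all the bubbles. Pass to a subsequence along which the measures $|u_n|^p\,\mathrm dv_S$ converge weakly, and take as pole a point $P$ which is not an atom of the limit. Then $\lim_{r\to0}\limsup_n\|u_n\|_{L^p(B_r(P))}=0$. This property survives the subtraction of $u_\infty$ and, by Lemma \ref{lem:cutoff}, of a bubble at a point other than $P$. By \eqref{eq:holder} and \eqref{eq:conc}, it forces $\zeta\neq P$ at each application of Lemma \ref{lem:extract}.
\end{remark}

\section{Existence of infinitely many solutions}

Compactness can be restored by symmetry. The idea goes back to Ding \cite{Di}, and was used on the CR sphere in \cite{MMT,Kr,GMM}. We count concentration points along an orbit as in \cite{MMT,GMM}. With Lemma \ref{lem:refined} the count applies to all bounded sequences, so Theorem \ref{thm:main} is not needed. For a subgroup $G$ of $\mathbb U(N+1)$, let $X_G$ be the closed subspace of $G$-invariant functions in $H^k$.

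\begin{lemma}\label{lem:G}
If all $G$-orbits in $S$ are infinite, then $X_G\hookrightarrow L^p(S)$ is compact.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $u_n\wto0$ in $X_G$ with $\|u_n\|_p$ bounded away from zero. Lemma \ref{lem:refined} and \eqref{eq:compact} give \eqref{eq:conc} along a subsequence, with $R_n\to0$ and $\zeta_n\to\zeta$. By \eqref{eq:holder}, the integral of $|u_n|^p$ over $B_{R_n}(\zeta_n)$ is at least some $c>0$. Given $j$, choose $g_1,\dots,g_j\in G$ such that the points $g_i\zeta$ are distinct. The balls $g_iB_{R_n}(\zeta_n)$ are disjoint for large $n$, so $jc\leq\sup_n\|u_n\|_p^p$. This is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Take $G=\{e^{i\theta}I:\theta\in\mathbb R\}$. Its orbits are circles. The space $X_G$ contains the real elements of every $\mathcal H_{j,j}$, so it is infinite dimensional. By (B), the gradient of $E$ at a point of $X_G$ lies in $X_G$. Hence critical points and (PS) sequences of $E|_{X_G}$ are critical points and (PS) sequences of $E$. If $u_n\wto u$ is such a sequence, Lemmas \ref{lem:split} and \ref{lem:G} give $\|u_n-u\|^2=\|u_n-u\|_p^p+o(1)\to0$. So $E|_{X_G}$ satisfies the Palais-Smale condition.

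Moreover, $E|_{X_G}$ is even, of class $C^1$ and zero at the origin. It is bounded below by a positive constant on a small sphere about the origin, and on each finite dimensional subspace it is negative outside a bounded set. Under these hypotheses the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite[Theorem 9.12]{Ra} provides an unbounded sequence of critical values. They are non-negative by \eqref{eq:energy}, and (C) transfers the solutions to $\HN$. The standard bubbles are translates and dilates of one solution, so they all have the same energy, and the last assertion follows.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) Here we allow complex-valued functions. Let $\Pi_{i,j}$ be the orthogonal projection of $L^2$ onto $\mathcal H_{i,j}$ and let $\mu_{i,j}=(1+i)^k(1+j)^k$, so that $\|u\|^2\asymp\sum\mu_{i,j}\|\Pi_{i,j}u\|_2^2$. If $Y$ is a harmonic polynomial of bidegree $(i,j)$, then
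\[
\zeta_hY-\frac{|\zeta|^2}{N+i+j}\,\frac{\partial Y}{\partial\overline\zeta_h}
\]
is harmonic. Hence $\zeta_h\mathcal H_{i,j}\subset\mathcal H_{i+1,j}\oplus\mathcal H_{i,j-1}$, and similarly for $\overline\zeta_h$. So multiplication by a polynomial $q$ of degree at most $s$ moves each index by at most $s$, and such a move increases $\mu_{i,j}$ by a factor of at most $(1+s)^{2k}$. Each projection of $qu=\sum q\,\Pi_{i,j}u$ receives at most $(2s+1)^2$ terms. The Cauchy-Schwarz inequality then gives
\[
\|qu\|^2\leq C(1+s)^{2k+2}\sum_{i,j}\mu_{i,j}\|q\,\Pi_{i,j}u\|_2^2\leq C(1+s)^{2k+2}\|q\|_\infty^2\|u\|^2 .
\]
A smooth function is a sum $\sum_sq_s$ of spherical harmonics of degree $s$, with $\|q_s\|_\infty$ decaying faster than any power of $s$. Summing over $s$ proves (a).

(b) Otherwise some non-zero $T\in H^{-k}$ annihilates these functions. Then $T$ is a distribution supported at $P$. In local coordinates $x$ centred at $P$ it is therefore a finite sum $\langle T,u\rangle=\sum_\gamma c_\gamma\,\partial^\gamma u(P)$. Choose $\gamma$ of maximal length with $c_\gamma\neq0$, and $\chi\in C^\infty(S)$ equal to $x^\gamma$ near $P$. Then $\langle T,\chi u\rangle=\gamma!\,c_\gamma\,u(P)$, so (a) gives $|u(P)|\leq C\|u\|$ for all smooth $u$. Now take a Cayley transform with $\Cay(0)=P$, and let $u=(\Cay\circ\delta_R\circ\Cay^{-1})^\sharp1$. Then $u(P)=R^{Q/p}$, while $\|u\|=\|1\|$ by (B). Letting $R\to\infty$ gives a contradiction.
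\end{proof}

\end{document}
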